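\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\SM{\mathbb{S}}
\def\HP{\mathbb{H}\mathrm{P}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\rk{\mathrm{rk}}
\def\ch{\mathrm{ch}}
\def\Sym{\mathrm{Sym}}
\def\mm{\mathfrak{m}}
\def\lt{\mathfrak{t}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\A{\mathrm{A}}
\def\B{\mathrm{B}}
\def\C{\mathrm{C}}
\def\D{\mathrm{D}}
\def\E{\mathrm{E}}
\def\F{\mathrm{F}}
\def\G{\mathrm{G}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Gr{\mathrm{Gr}}
\def\OGr{\widetilde{\mathrm{Gr}}}
\def\T{\mathrm{T}}
\def\RR{{\mathcal R}}
\def\W{{\mathcal W}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title[Weakly complex homogeneous spaces revisited]{A short classification of weakly complex homogeneous spaces}
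\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Moroianu and Semmelmann, of the simply connected compact homogeneous spaces with positive Euler characteristic and weakly complex tangent bundle. An elementary argument on orthogonal roots reduces all the non-existence statements to five spaces. One of them is excluded by its second Stiefel--Whitney class, and the other four by a parity condition in dimension $8$. The proof also shows that the original list needs two corrections: $\F_4/(\Spin(6)\times\T^1)$ has to be added, and $\Sp(p+q)/(\Sp(1)^p\times U)$, with $p\ge2$ and $U\subset\U(q)$ of rank $q$, is weakly complex only when $U$ is a torus.
\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic of a homogeneous space $G/H$ of a compact connected Lie group is positive when $H$ contains a maximal torus of $G$, and zero otherwise. In the first case $G/H$ is called an {\em equal rank homogeneous space}. A real vector bundle is {\em weakly complex} if its sum with some trivial bundle admits a complex structure, and a manifold is weakly complex if its tangent bundle is. This paper is concerned with a problem studied by Moroianu and Semmelmann \cite{ms}: {\em find all simply connected equal rank homogeneous spaces which are weakly complex}.

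There are two obvious sources of examples. The first consists of the spaces $G/H$ with an invariant (that is, $G$-invariant) almost complex structure, which were studied by Hermann \cite{h56}. They include the flag manifolds, for which $H$ is the centralizer of a torus \cite{wang}. The second consists of the stably parallelizable spaces, determined by Singhof and Wemmer \cite{sw86}.

The difficulty lies in excluding structures which are not invariant. Massey \cite{m62} dealt with the quaternionic projective spaces, and Sankaran \cite{s91} and Tang \cite{t94} with most real Grassmannians. Gauduchon, Moroianu and Semmelmann \cite{gms} then settled all irreducible inner symmetric spaces except $\E_7/(\SU(8)/\ZM_2)$, by finding twisted Dirac operators of odd index. The proof in \cite{ms} starts from these results, rules out the remaining symmetric space, and examines chains of maximal subgroups in each simple group, using the lists of Cartan and of Borel and de Siebenthal.

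We prove the following form of the main theorem of \cite{ms}, without using any of these non-existence results or lists.

\begin{ath}\label{main}
A simply connected compact equal rank homogeneous space is weakly complex if and only if it is a product of spaces of the following kinds:
\begin{enumerate}
\item equal rank spaces carrying an invariant almost complex structure;
\item stably parallelizable equal rank spaces;
\item the spaces
\begin{itemize}
\item $\F_4/(\Spin(4)\times\T^2)$, $\F_4/(\Spin(4)\times\U(2))$ and $\F_4/(\Spin(6)\times\T^1)$, where the subgroups are the standard ones of $\Spin(8)\subset\F_4$,
\item $\SO(2p+2q+1)/(\SO(2p)\times U)$,
\item $\Sp(p+q)/(\Sp(1)^p\times\T^q)$,
\end{itemize}
where $p\ge2$, $q\ge1$, and $U$ is a connected subgroup of rank $q$ of $\U(q)$.
\end{enumerate}
No space in $(3)$ is stably parallelizable or has an invariant almost complex structure.
\end{ath}

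This differs in two places from \cite[Thm.~1.1]{ms}, which is not correct as stated. (We refer throughout to the arXiv version.) That theorem includes $\Sp(p+q)/(\Sp(1)^p\times U)$ for every $U$ of rank $q$ in $\U(q)$, and Proposition \ref{X} below is a counterexample. It also omits $\F_4/(\Spin(6)\times\T^1)$. Remark \ref{errors} locates the origin of both discrepancies.

The idea of the proof is to intersect the root systems of $G$ and $H$ with a linear subspace. This produces a homogeneous submanifold of $G/H$ with complex normal bundle, which is therefore weakly complex if $G/H$ is. The main observation (Proposition \ref{three}) is that when $G/H$ has no invariant almost complex structure, one of these submanifolds is $\SM^4$, $\G_2/\SO(4)$, or the Grassmannian $\OGr_4(\RM^8)$ of oriented $4$-planes. The last two are not weakly complex, which settles the types $\A$, $\D$, $\E$ and $\G$ at once (Theorem \ref{t1}). In the other types, three more excluded spaces force all roots of $H$ to be long, and the list (3) follows (Theorem \ref{t2}). Apart from standard facts on compact Lie groups and characteristic classes, we need only the signature formula and the integrality of the twisted $\hat A$-genus in dimension $8$, and the Leray--Hirsch theorem in $K$-theory.

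Several ingredients come from earlier work. The passage to the centralizer of a torus is used in \cite[Thm.~4.3]{ms} for $\E_7/(\SU(8)/\ZM_2)$; here it is applied systematically. Our parity condition is an $8$-dimensional variant of \cite[Prop.~3.2]{gms}. The weakly complex structures on the spaces in (3) are constructed as is done in \cite{ms} for the types $\B_n$ and $\F_4$.

\section{Preliminaries on root systems}

Throughout, $M=G/H$, where $H\subset G$ are compact connected Lie groups with a common maximal torus $T$. Such spaces are simply connected, and every simply connected equal rank homogeneous space has this form. We write $\RR_H\subset\RR\subset\lt^*$ for the root systems and $\W_H\subset\W$ for the Weyl groups, so that $\chi(M)=|\W|/|\W_H|$. Groups are named only up to finite coverings.

The set $\RR_H$ is a {\em closed subsystem}: it is stable under $\alpha\mapsto-\alpha$ and contains every root which is a sum of two of its elements. Conversely, each closed subsystem belongs to a unique connected subgroup containing $T$ (see \cite{bs49}). The space $M$ depends only on the pair $(\RR,\RR_H)$, and the decomposition of $\RR$ into irreducible components writes $M$ as a product of equal rank spaces of simple groups. The weights of the complexified isotropy representation $\mm^\CM$ are the elements of $\RR\setminus\RR_H$, each with multiplicity one. We call them the {\em complementary roots}.

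We shall use that the subgroups
\begin{equation}\label{max}
\begin{gathered}
\SO(4)\subset\SO(5),\qquad \SO(4)\subset\G_2,\\
\SO(4)\times\SO(3)\subset\SO(7),\qquad \Sp(1)\times\Sp(2)\subset\Sp(3)
\end{gathered}
\end{equation}
are maximal among proper connected subgroups, because their isotropy representations are irreducible.

Let $V\subset\lt^*$ be a subspace spanned by roots. Its annihilator is the Lie algebra of a subtorus of $T$. The centralizers $G_V$ and $H_V=H\cap G_V$ of this subtorus in $G$ and $H$ are connected, with root systems $\RR\cap V$ and $\RR_H\cap V$. We obtain a submanifold
$$M_V:=G_V/H_V\subset M.$$
The system $\RR\cap V$ is $\W$-conjugate to the subsystem defined by a subdiagram of the Dynkin diagram of $\RR$ \cite[Ch.~VI, \S1.7]{bou}.

The next lemma is a variant of the description of invariant almost complex structures by roots, which goes back to Borel and Hirzebruch \cite{bh58}.

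\begin{elem}\label{inv}
The space $M$ has no invariant almost complex structure if and only if some complementary root lies in the span of a set of mutually orthogonal roots of $H$.
\end{elem}

\begin{proof}
If a complementary root $\alpha$ lies in such a span, the product of the corresponding reflections is an element of $\W_H$ taking $\alpha$ to $-\alpha$. For an invariant complex structure on $\mm$, the weights of the $i$-eigenspace would form a $\W_H$-invariant set containing exactly one of $\pm\alpha$. So no such structure exists.

Conversely, suppose that there is no invariant structure. The irreducible summands of $\mm^\CM$ are pairwise non-isomorphic, and complex conjugation permutes them. One of them is self-conjugate, for otherwise we could define an $i$-eigenspace by choosing one summand from each conjugate pair. Its highest weight $\alpha$ satisfies $w_0\alpha=-\alpha$, where $w_0$ is the longest element of $\W_H$, an involution.

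It remains to recall why the $(-1)$-eigenspace of an involution $w\neq1$ in $\W_H$ is spanned by mutually orthogonal roots of $H$. The pointwise stabilizer of the $(+1)$-eigenspace is generated by reflections \cite[Thm.~1.12]{hum} and contains $w$, so it contains a reflection $s_\beta$ with $\beta\in\RR_H$. Then $w\beta=-\beta$, and the $(-1)$-eigenspace of $ws_\beta$ is the orthogonal complement of $\beta$ in that of $w$. We conclude by induction on its dimension.
\end{proof}

\section{Weakly complex structures on submanifolds}

Over a compact manifold, every complex vector bundle has a complex complement in a trivial bundle. Hence a real bundle is weakly complex exactly when its class in $KO$ lies in the subgroup generated by the complex bundles and the trivial ones. In particular, if two of the bundles $\tau_1$, $\tau_2$, $\tau_1\oplus\tau_2$ are weakly complex, so is the third.

It follows that a closed submanifold of a weakly complex manifold is weakly complex as soon as its normal bundle is complex or trivial. This applies to the fibers of a fiber bundle, and shows that a product is weakly complex if and only if all its factors are.

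\begin{elem}\label{sub}
If $M$ is weakly complex, then so is every $M_V$.
\end{elem}

\begin{proof}
The normal bundle of $M_V$ is associated to a real $H_V$-module whose weights are the complementary roots not in $V$. Choose $\xi\in\lt$ in the annihilator of $V$ such that $\alpha(\xi)\ne0$ for all roots $\alpha\notin V$. Since $H_V$ fixes $\xi$, the weight spaces with $\alpha(\xi)>0$ span an $H_V$-submodule. It is the $i$-eigenspace of an invariant complex structure, so the normal bundle is complex.
\end{proof}

Call a class in the complex $K$-group $K(N)$ of a compact connected manifold {\em split} if it has the form $x+\bar x+m$ with $x\in K(N)$ and $m\in\ZM$. The split classes form a subgroup and are preserved by pull-back. The complexification of a weakly complex bundle is split.

\begin{elem}\label{parity}
Let $N$ be a closed spin manifold of dimension $8$. For $x\in K(N)$ put
$$I(x):=\Big(\ch_4(x)-\tfrac1{24}\,p_1(N)\,\ch_2(x)\Big)[N],$$
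where $\ch_j$ is the component of degree $2j$ of the Chern character. Then $I$ takes even integer values on split classes.
\end{elem}

\begin{proof}
On a closed spin manifold, $(\ch(y)\hat A(N))[N]$ is an integer for every $y\in K(N)$ \cite{ah59}. Taking $y=x-\rk(x)$ shows that $I(x)$ is an integer. As $I$ is additive, vanishes on trivial bundles and satisfies $I(\bar x)=I(x)$, we get $I(x+\bar x+m)=2I(x)$.
\end{proof}

\section{Five spaces which are not weakly complex}

The first four spaces are symmetric, and for them the result is known \cite{m62,s91,t94,gms}; see also \cite{heaps} for obstructions in dimension $8$. We give a direct proof.

\begin{epr}\label{four}
None of the spaces $\OGr_3(\RM^7)$, $\HP^2$, $\G_2/\SO(4)$ and $\OGr_4(\RM^8)$ is weakly complex.
\end{epr}

\begin{proof}
These spaces are simply connected, and their isotropy groups are semi-simple, so $\pi_2$ is finite. Their second integral cohomology group therefore vanishes. If one of them is weakly complex, its class $w_2$ is the reduction of a first Chern class, so it is spin.

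(i) The tangent bundle of $\OGr_3(\RM^7)$ is $\gamma\otimes\gamma^\perp$, where $\gamma$ and $\gamma^\perp$ are the tautological oriented bundles of ranks $3$ and $4$. Thus
$$w_2=4w_2(\gamma)+3w_2(\gamma^\perp)=w_2(\gamma^\perp).$$
Map $\CP^1$ to $\OGr_3(\RM^7)$ by sending a line $\lambda\subset\CM^2$ to $\lambda\oplus\RM\subset\CM^2\oplus\RM^3$. Then $\gamma^\perp$ pulls back to $\lambda^\perp\oplus\RM^2$, which has $w_2\neq0$. So $\OGr_3(\RM^7)$ is not spin.

(ii) Let $N$ be $\HP^2$ or $\G_2/\SO(4)$, and suppose that $N$ is weakly complex, hence spin. It has dimension $8$ and Euler characteristic $3$, so its signature $\sigma$ is odd. The complexified tangent bundle has $\ch_2=p_1$ and $\ch_4=\frac1{12}(p_1^2-2p_2)$. In terms of Pontryagin numbers,
$$I(\T N^\CM)=\frac{p_1^2-4p_2}{24}=16\cdot\frac{7p_1^2-4p_2}{5760}-\frac{7p_2-p_1^2}{45}=16\,\hat A(N)[N]-\sigma .$$
This is odd, contrary to Lemma \ref{parity}.

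(iii) Identify $\RM^8$ with the octonions $\HM\oplus\HM\ell$. The stabilizer of $\HM$ in $\G_2$ is $\SO(4)=(\Sp(1)\times\Sp(1))/\{\pm1\}$, acting by
$$(a,b)\cdot(x+y\ell)=ax\bar a+(by\bar a)\ell$$
(see \cite[Ch.~IV, \S1]{hl}). The $\G_2$-orbit of $\HM$ in $\OGr_4(\RM^8)$ is thus a copy of $\G_2/\SO(4)$. Let $A$ and $B$ be the standard representations of the two factors $\Sp(1)$ on $\CM^2$. The tangent space $\HM\otimes_\RM\HM\ell$ of the Grassmannian has complexification
$$(A\otimes A)\otimes(A\otimes B)=(\Sym^3A\otimes B)\oplus(A\otimes B)\oplus(A\otimes B).$$
The tangent space of the orbit gives an $8$-dimensional submodule without repeated weights, which must be the first summand. The normal space is therefore isomorphic to $\HM\ell\oplus\HM\ell=\HM\ell\otimes_\RM\CM$ as a real $\SO(4)$-module. So the orbit has complex normal bundle. By (ii), $\OGr_4(\RM^8)$ cannot be weakly complex.
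\end{proof}

The fifth space occurs in the list of \cite[Thm.~1.1]{ms}, for $p=q=2$. We treat it by computing modulo classes of the form $x+\bar x$, as Zibrowius \cite{z} and Hemmert \cite{hem} do, following Bousfield, in their work on the $KO$-theory of flag manifolds.

\begin{epr}\label{X}
The space $X:=\Sp(4)/(\Sp(1)^2\times\U(2))$ is not weakly complex.
\end{epr}

\begin{proof}
Consider the fibration
$$\pi:X\to Y:=\Sp(4)/(\Sp(2)\times\U(2))$$
with fiber $\Sp(2)/\Sp(1)^2=\SM^4$. Let $E\to Y$ be the complex bundle of rank $4$ associated to the standard representation of $\Sp(2)$. Then $\pi^*E=E_1\oplus E_2$, where the $E_i$ are the $\SU(2)$-bundles defined by the two factors $\Sp(1)$. The complexified vertical tangent bundle of $\pi$ is $E_1\otimes E_2$, whose class in $K(X)$ is $\pi^*\Lambda^2E-2$.

Suppose that $X$ is weakly complex. The flag manifold $Y$ is complex, so the vertical bundle is weakly complex, and $\pi^*\Lambda^2E=x+\bar x+m$ for some $x\in K(X)$ and $m\in\ZM$. On each fiber $E_1$ is the quaternionic Hopf bundle, so $1$ and $E_1$ restrict to a basis of $K^*(\SM^4)$. By the Leray--Hirsch theorem \cite[\S2.7]{at}, they form a basis of $K(X)$ over $K(Y)$. Write $x=\pi^*y+\pi^*z\cdot E_1$. Since $\bar E_1\cong E_1$, comparing the coefficients of $1$ gives $\Lambda^2E=y+\bar y+m$. Thus $\Lambda^2E$ is split.

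Now restrict to the submanifold $Z:=\U(4)/(\U(2)\times\U(2))=\Gr_2(\CM^4)$ of $Y$. There $E=S\oplus\bar S$, where $S$ is the tautological bundle, and
$$\Lambda^2E=\Lambda^2S\oplus\Lambda^2\bar S\oplus(S\otimes\bar S).$$
Hence $S\otimes\bar S$ is split. The Chern classes $c_i:=c_i(\bar S)$ have the well-known intersection numbers $c_1^4=2$ and $c_1^2c_2=c_2^2=1$. Since $Z$ is a quadric in $\CP^5$ with hyperplane class $c_1$, we have $c_1(Z)=4c_1$, so that $Z$ is spin, and $p_1(Z)=6c_1^2-4c_1^2=2c_1^2$. Let $d:=c_1^2-4c_2$ be the square of the difference of the Chern roots. Then $\ch(S\otimes\bar S)=4+d+\frac1{12}d^2$, and
$$I(S\otimes\bar S)=\frac{d^2-c_1^2\,d}{12}\,[Z]=\frac{10+2}{12}=1.$$
This contradicts Lemma \ref{parity}.
\end{proof}

\section{The classification in the simply laced case}

We begin with the main step, which holds for every $G$.

\begin{epr}\label{three}
If $M$ has no invariant almost complex structure, then one of the homogeneous spaces $M_V$ is $\SO(5)/\SO(4)$, $\G_2/\SO(4)$ or $\SO(8)/(\SO(4)\times\SO(4))$.
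\end{epr}

\begin{proof}
By Lemma \ref{inv}, there are mutually orthogonal roots $\beta_1,\ldots,\beta_k\in\RR_H$ whose span $V$ contains a complementary root. Choose them with $k$ minimal. Then $k\ge2$, and by minimality
\begin{equation}\label{min}
\text{every root in $V$ which is orthogonal to some $\beta_i$ belongs to $\RR_H$.}
\end{equation}

{\bf Case 1:} $k=2$. The rank two system $\RR\cap V$ properly contains $\{\pm\beta_1,\pm\beta_2\}$, so it is $\B_2$ or $\G_2$. In $\B_2$, orthogonal roots have the same length, and a closed subsystem containing two orthogonal short roots is all of $\B_2$; so the $\beta_i$ are long. In both cases $\{\pm\beta_1,\pm\beta_2\}$ is the root system of the maximal subgroup $\SO(4)$ in \eqref{max}. As $H_V\ne G_V$, we have $H_V=\SO(4)$.

{\bf Case 2:} $k\ge3$. Let $\alpha$ be any complementary root in $V$, and let $\theta_i$ be its angle with $\beta_i$. By \eqref{min}, $\cos^2\theta_i\in\{\frac14,\frac12,\frac34\}$. Suppose that $\cos^2\theta_i\neq\frac14$ for some $i$. The roots in the plane spanned by $\alpha$ and $\beta_i$ then form a system $\B_2$ or $\G_2$, so one of them, say $\delta$, is orthogonal to $\beta_i$. By \eqref{min}, $\delta\in\RR_H$. But $\alpha$ lies in the span of $\beta_i$ and $\delta$, against the minimality of $k$.

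Hence $\cos^2\theta_i=\frac14$ for all $i$, and all the $\beta_i$ have the same length as $\alpha$. Since $\sum\cos^2\theta_i=1$, we get $k=4$ and
$$\alpha=\tfrac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4).$$
The reflections in the $\beta_i$ permute these $16$ vectors transitively. So the complementary roots in $V$ are exactly these vectors, the vertices of a cube.

The reflection in any root of $\RR_H\cap V$ preserves the cube, so this root is proportional to some $\beta_i$, or to some $\beta_i\pm\beta_j$ with $i\ne j$. In the second case this root and the two remaining $\beta$'s would be three orthogonal roots of $H$ whose span contains a vertex, again contradicting minimality. Thus $\RR_H\cap V=\{\pm\beta_1,\ldots,\pm\beta_4\}$. Write the $\beta_i$ as $e_1\pm e_2$ and $e_3\pm e_4$. The vertices become the vectors $\pm e_i\pm e_j$ with $i\le2<j$, and we recognize the root systems of $\SO(4)\times\SO(4)\subset\SO(8)$.
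\end{proof}

Lemma \ref{sub} and Proposition \ref{four} now give:

\begin{ecor}\label{sphere}
If $M$ is weakly complex and has no invariant almost complex structure, then there is a plane $V$ such that $\RR\cap V$ is of type $\B_2$ and $\RR_H\cap V$ consists of its four long roots.
\end{ecor}

Neither a simply laced root system nor $\G_2$ contains a system $\B_2$. We have proved:

\begin{ath}\label{t1}
Let $G$ be of type $\A_n$, $\D_n$, $\E_6$, $\E_7$, $\E_8$ or $\G_2$. Then $G/H$ is weakly complex if and only if it carries an invariant almost complex structure.
\end{ath}

\section{The classification in the doubly laced case}

There remain the types $\B_n$ ($n\ge2$), $\C_n$ ($n\ge3$) and $\F_4$. In each of them the long roots form a closed subsystem, and we denote the corresponding subgroup by $L$:
$$
\begin{array}{c|c|c|c}
G&\text{long roots}&\text{short roots}&L\\ \hline
\SO(2n+1)&\pm e_i\pm e_j&\pm e_i&\SO(2n)\\
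\Sp(n)&\pm2e_i&\pm e_i\pm e_j&\Sp(1)^n\\
\F_4&\pm e_i\pm e_j&\pm e_i,\ \frac12(\pm e_1\pm e_2\pm e_3\pm e_4)&\Spin(8)
\end{array}
$$
We recall the proof of the following known fact (cf.\ \cite{sw86}).

\begin{elem}\label{triv}
The spaces $G/L$ are stably parallelizable.
\end{elem}

\begin{proof}
The first is a sphere. The group $\Sp(n)$ acts by conjugation on the Hermitian $n\times n$ quaternionic matrices, and $\F_4$ acts by automorphisms on the Jordan algebra of Hermitian $3\times3$ octonionic matrices (see \cite{a96}). In both cases $L$ fixes all real diagonal matrices and is the full stabilizer of one with distinct entries. The orbit $G/L$ of such a matrix has codimension $n$, respectively $3$. Since $L$ fixes no non-zero tangent vector, the normal space is the space of diagonal matrices. As $L$ acts trivially on it, the normal bundle is trivial.
\end{proof}

\begin{ath}\label{t2}
Let $G$ be one of the above groups, of rank $n$. The space $M=G/H$ is weakly complex without having an invariant almost complex structure if and only if $H$ is conjugate to one of the following subgroups of $L$:
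\begin{enumerate}
\item[a)] $\SO(2p)\times\U(q_1)\times\ldots\times\U(q_l)$, for $G=\SO(2n+1)$;
\item[b)] $\Sp(1)^p\times\T^q$, for $G=\Sp(n)$;
\item[c)] $\Spin(2p)\times\U(q_1)\times\ldots\times\U(q_l)$, for $G=\F_4$.
\end{enumerate}
Here $p\ge2$, $q=n-p\ge0$ and $q_1+\ldots+q_l=q$. Such a space is stably parallelizable if and only if $q=0$.
\end{ath}

\begin{proof}
Assume that $M$ is weakly complex and has no invariant almost complex structure, and let $V$ be the plane given by Corollary \ref{sphere}. The Dynkin diagram has only one subdiagram $\B_2$, so after conjugation $V=\langle e_1,e_2\rangle$. We freely permute the $e_i$ and change their signs, since these operations belong to $\W$.

{\bf Step 1:} {\em $H$ has no short root.} Suppose that $\gamma\in\RR_H$ is short; then $\gamma\notin V$. Using only $V$ and $\gamma$, we find a subspace $V'$ for which $M_{V'}$ is $\OGr_3(\RM^7)$, $\HP^2$ or $X$. This contradicts Lemma \ref{sub} and Propositions \ref{four} and \ref{X}.

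I. Type $\B_n$. We may take $\gamma=e_3$. For $V'=\langle e_1,e_2,e_3\rangle$, the set $\RR_H\cap V'$ contains the roots $\pm e_1\pm e_2$, $\pm e_3$ of $\SO(4)\times\SO(3)$, and does not contain $e_1$. By \eqref{max}, $M_{V'}=\OGr_3(\RM^7)$.

II. Type $\C_n$. Here $2e_1,2e_2\in\RR_H$ and $e_1\pm e_2\notin\RR_H$. Suppose first that some short root of $H$ is not orthogonal to $V$. We may take it to be $e_2-e_3$. Together with $2e_2$ it generates all the roots in $\langle e_2,e_3\rangle$. For $V'=\langle e_1,e_2,e_3\rangle$ the group $H_{V'}$ thus contains $\Sp(1)\times\Sp(2)$, and $M_{V'}=\HP^2$ by \eqref{max}.

Otherwise all short roots of $H$ are orthogonal to $V$, and we may take $\gamma=e_3-e_4$. If $\pm\gamma$ are the only roots of $H$ in $\langle e_3,e_4\rangle$, then $M_{V'}=X$ for $V'=\langle e_1,\ldots,e_4\rangle$. If there is another one, then by closedness $\RR_H$ contains all the roots in $\langle e_3,e_4\rangle$, and $M_{V'}=\HP^2$ for $V'=\langle e_2,e_3,e_4\rangle$.

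III. Type $\F_4$. The roots in $V+\RM\gamma$ correspond to a subdiagram of $\F_4$ with three vertices which contains the double edge. They form a system $\B_3$ or $\C_3$, and we apply I or II to $M_{V+\RM\gamma}$.

{\bf Step 2:} {\em $H$ is in the list.} By Step 1, $H\subset L$. In type $\C_n$ this is already b). In the other two types, join the indices $i$ and $j$ by an edge if $e_i-e_j$ or $e_i+e_j$ lies in $\RR_H$. Let $J$ be a connected component of this graph. After changing signs along a spanning tree, $\RR_H$ contains all the roots $e_i-e_j$ with $i,j\in J$, so $\W_H$ contains all permutations of $J$. Therefore $\RR_H$ contains either none or all of the roots $\pm(e_i+e_j)$ with $i,j\in J$. Accordingly, $J$ contributes to $H$ either a factor $\U(|J|)$, or a factor $\SO(2|J|)$ with $|J|\ge2$.

The component containing $1$ and $2$ is of the second kind. Suppose that another one is too, containing $3$ and $4$, say. Then $(L/H)_{V'}=\OGr_4(\RM^8)$ for $V'=\langle e_1,\ldots,e_4\rangle$. But $L/H$ is weakly complex, being a fiber of $M\to G/L$. This contradicts Lemma \ref{sub} and Proposition \ref{four}. So $H$ is as in a) or c).

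{\bf Step 3:} {\em The converse.} Each group $H$ in the list is the centralizer of a torus in $L$. Thus $L/H$ has an invariant complex structure, and the vertical bundle of $G/H\to G/L$ is complex. The base is stably parallelizable by Lemma \ref{triv}, so $G/H$ is weakly complex. The plane $\langle e_1,e_2\rangle$ is spanned by two orthogonal roots of $H$, and its short roots are complementary. By Lemma \ref{inv} there is no invariant almost complex structure.

{\bf Step 4:} {\em Stable parallelizability.} If $q=0$, then $H=L$ and Lemma \ref{triv} applies. Let $q\ge1$. By Borel's theorem \cite{b53}, $H^4(G/T;\RM)$ is the space of quadratic forms on $\lt$ modulo the $\W$-invariant ones, which are the multiples of the scalar product. The pull-back of $\T M$ to $G/T$ is the sum of the complex line bundles defined by the positive complementary roots. Since $\sum_{\alpha\in\RR^+}\alpha^2$ is $\W$-invariant, the first Pontryagin class of this pull-back is
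$$\sum_{\alpha\in\RR^+\setminus\RR_H}\alpha^2\ \equiv\ -\sum_{\beta\in\RR^+\cap\RR_H}\beta^2 .$$
The form on the right is non-zero. It vanishes on the Lie algebra of the center of $H$, which has positive dimension, so it is not a multiple of the scalar product. Hence $p_1(M)\ne0$, and $M$ is not stably parallelizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Up to conjugation, the connected subgroups of rank $q$ of $\U(q)$ are the groups $\U(q_1)\times\ldots\times\U(q_l)$, by the graph argument of Step 2. So the spaces in (3) are exactly those of Theorem \ref{t2} with $q\ge1$. They are weakly complex, and the last assertion of Theorem \ref{main} holds. The spaces in (1) and (2) are obviously weakly complex, and so are all products of these spaces.

Conversely, a weakly complex $M$ is a product of equal rank spaces of simple groups, each of which is weakly complex. By Theorems \ref{t1} and \ref{t2}, a factor which is not in (1) lies in (2) if $q=0$ and in (3) if $q\ge1$.
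\end{proof}

\begin{ere}\label{errors}
The two differences with \cite[Thm.~1.1]{ms} arise as follows.

The proof of \cite[Prop.~6.3]{ms} treats the real form of $\Lambda^2\HM^q=\Lambda^2(\CM^q\oplus\overline{\CM^q})$ as a complex representation of $U$. However, this real form is the sum of $\Lambda^2\CM^q$ and the adjoint representation $\mathfrak u(q)$. When $U$ is a torus, $\mathfrak u(q)$ is the sum of a trivial and a complex representation, and the argument goes through. For other $U$ this is not the case.

In the proof of \cite[Thm.~6.4]{ms}, the subgroup $\Spin(6)\times\T^1$ of $\F_4$ is discarded on the grounds that it is the centralizer of its center. But the span $\langle e_1,e_2,e_3\rangle$ of its roots also contains the short roots $\pm e_1,\pm e_2,\pm e_3$, so this centralizer is $\Spin(7)\times\T^1$.
\end{ere}

\end{document}
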